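# Rigidity of GIETs with flat pieces and of Cherry flows in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generalized interval exchange transformations (GIETs) with a flat piece in every branch and a power law at every singular value. They model the return maps of Cherry flows on surfaces of any genus. We prove that two such maps with the same combinatorics of bounded type and the same exponents, all larger than $2$, are $C^{1+\alpha}$ conjugate on their invariant Cantor sets. There are no further invariants, in contrast with invertible GIETs of higher genus. The exponents are arbitrary real numbers, the maps need not be close, and the bound $2$ cannot be lowered. The proof combines a priori bounds, two energies which are dissipated by the Thurston map, and a continuation in the exponents.

## 1. Introduction

By Denjoy's theorem, a smooth flow on the torus with neither zeros nor closed orbits is minimal. Cherry [Ch] found that one saddle and one sink change this picture: the recurrent orbits then fill a quasi-minimal set which is transversally a Cantor set. The return map of such a flow is a circle map with a flat interval. At the ends of this interval it follows a power law, whose exponent $\ell$ is the ratio of the moduli of the eigenvalues of the saddle. Graczyk, Jonker, Świątek, Tangerman and Veerman [GJSTV] discovered a transition at $\ell=2$. For rotation numbers of bounded type, the geometry of the Cantor set degenerates when $\ell\le2$ and is bounded when $\ell>2$; see also [Pa]. Martens and Palmisano [MaP] showed that rigidity fails for $1<\ell<2$, where the smooth class of a Fibonacci map depends on three further real invariants.

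Marchese and Palmisano [MP2] have recently constructed Cherry flows in every genus, together with a class of GIETs with flat pieces. They ask under which assumptions these maps are rigid, in the sense that the combinatorics determines the smooth structure.

Our main result (Theorem 1.2) answers this question for combinatorics of bounded type: it is enough that every branch has a flat piece and that all exponents exceed $2$. Invertible GIETs behave differently. In genus at least two, even affine maps which are semi-conjugate to a typical interval exchange can have wandering intervals [MMY]. Accordingly, the rigidity theorem of Ghazouani and Ulcigrai [GU] assumes a topological conjugacy and the vanishing of a boundary invariant, and the renormalization horseshoes of [GGY] assume bounded geometry and a small boundary. Here no such assumption is needed. We know of no earlier rigidity theorem, and no earlier a priori bounds, for maps with flat pieces in higher genus.

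There are two main difficulties. The exponents are not integers, so the holomorphic methods used for critical circle maps [FM] do not apply; they were extended in [GY] to exponents close to odd integers. Moreover, on the circle the monotonicity of the rotation number joins any two maps of a combinatorial class by a path inside the class, and this tool is missing in higher genus.

We use the Thurston pull-back map, which gives existence in [MP1, MP2], to obtain uniqueness. Its derivative acts on vector fields. Up to lower order terms it decreases their $H^{3/2}$ norm, which is the Weil–Petersson norm [NV], when $\ell>2$ (Lemma 5.2). This excludes neutral directions for renormalization. A nonlinear energy, defined through the Liouville measure (compare [Bo]), decreases when the exponents are large, and gives rigidity for large exponents. Since there are no neutral directions, renormalization orbits can be continued as the exponents vary, and rigidity propagates to all exponents larger than $2$.

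### 1.1. Cherry exchanges

We follow the notation of [MP2]. Let $\pi$ be an admissible combinatorial datum on $d\ge2$ letters, and let $(I^t_\alpha)$ and $(I^b_\alpha)$ be partitions of $[0,1)$ into right-open intervals, ordered according to $\pi$. A *GIET with flat pieces* is a map $f$ whose branch $f_\alpha:I^t_\alpha\to I^b_\alpha$ is continuous, is constant on an initial closed interval $L_\alpha$, and is an increasing homeomorphism from $J_\alpha:=[\sup L_\alpha,\sup I^t_\alpha)$ onto $I^b_\alpha$. Let $g_\alpha:\overline{I^b_\alpha}\to\overline{J_\alpha}$ be the inverse branches. We call *singular values* the $d-1$ points which separate the intervals $I^b_\alpha$.

**Definition 1.1.** The map $f$ is a *Cherry exchange* with exponents $(\ell_c)$, indexed by the singular values $c$, if the following holds.

1. Every $L_\alpha$ has positive length.
2. Away from the singular values, each $g_\alpha$ is a $C^\infty$ diffeomorphism.
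3. On the two sides of a singular value $c$ the inverse branches have the form $\varphi^\pm\big(|\psi(x)|^{1/\ell_c}\big)$, where $\psi,\varphi^+,\varphi^-$ are local $C^\infty$ diffeomorphisms and $\psi(c)=0$.

Let $K(f)$ be the set of points which lie in the images of arbitrarily long compositions of inverse branches. On $K(f)$ we let $f$ act by the inverses of the maps $g_\alpha$.

Let $T$ be an interval exchange transformation (IET) with datum $\pi$ and the Keane property. We say that $f$ *has the combinatorics of $T$* if a continuous non-decreasing surjection $h$ of $[0,1]$ maps each $\overline{I^t_\alpha(f)}$ onto $\overline{I^t_\alpha(T)}$ and satisfies $h\circ f_\alpha=T_\alpha\circ h$. We say that $T$ is of *bounded type* if there is $B$ such that, for all $n$, every orbit segment of length $Bn$ visits every interval exchanged by $T^n$. Self-similar IETs are of bounded type, and the IETs of bounded type form a set of full Hausdorff dimension [CCM].

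The Full Family Theorem of [MP2], applied to affine rescalings of fixed branches, produces Cherry exchanges with any exponents and the combinatorics of any Keane IET whose Rauzy class contains a cyclic element.

### 1.2. The Rigidity Theorem

**Theorem 1.2.** *Let $T$ be a Keane IET of bounded type. Let $f$ and $f'$ be Cherry exchanges with the combinatorics of $T$ and with the same exponents, all larger than $2$.*

1. *$K(f)$ is a Cantor set, with Hausdorff dimension strictly between $0$ and $1$. In particular every interval contains points which fall into a flat piece.*
2. *There is a $C^{1+\alpha}$ diffeomorphism $H$ of $[0,1]$ such that $H(K(f))=K(f')$ and $H\circ f=f'\circ H$ on $K(f)$.*

*The number $\alpha>0$ depends only on $T$ and on the exponents.*

We also prove that the renormalizations of $f$ and $f'$ approach each other exponentially fast (Proposition 4.8). By [MaP], Point (2) fails for exponents in $(1,2)$, already in genus one.

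### 1.3. Cherry flows

For a flow, Definition 1.1 describes the following situation. Each singular value lies on an unstable separatrix of a hyperbolic saddle, whose other unstable separatrix goes to a sink. The flat pieces consist of points which do not return, and $\ell_c=|\lambda^s|/\lambda^u$, where $\lambda^s<0<\lambda^u$ are the eigenvalues of the saddle. Condition (3) holds when the saddle is smoothly linearizable. By Sternberg's theorem this is automatic for $C^\infty$ flows if $\ell_c$ is irrational.

**Corollary 1.3.** *Consider two flows on closed surfaces of any genus, whose return maps to transversal segments satisfy the assumptions of Theorem 1.2. Then the traces of their quasi-minimal sets on the transversals are matched by a $C^{1+\alpha}$ diffeomorphism which respects the holonomy. In particular the transverse Hausdorff dimension depends only on the combinatorics and on the eigenvalue ratios.*

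We do not treat unbounded combinatorics, nor branches without a flat piece. The latter occur for the particular flows built in [MP2], which have only one flat piece.

### 1.4. Content of this paper

In § 2 we pass to first returns near the singular values, which we call *systems*, and reduce Theorem 1.2 to Theorem 2.4. In § 3 we prove the a priori bounds.

In § 4 we prove Theorem 2.4 assuming two results. Theorem 4.1 gives asymptotic linearity of the conjugacy for large exponents. Theorem 4.4 states that renormalization has no bounded tangent orbits.

In § 5 we prove Theorem 4.4, letting the Thurston map act on vector fields. In § 6 we prove Theorem 4.1, letting it act on diffeomorphisms. Appendix A contains the distortion estimates used throughout.

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line.

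## 2. Systems and their first returns

### 2.1. Systems

Consider $N$ intervals $W_i=[-t_i,1]$ with $t_i>0$, each in its own copy of $\mathbb R$, and let $X$ be their union. The origin $c_i$ of $W_i$ is a *cut point*. For $e=(i,\pm)$, let $W_e$ be the corresponding closed half of $W_i$ and let $t_e$ be its length. A *system* $g$ with exponents $\ell=(\ell_1,\dots,\ell_N)$ consists of $2N$ branches
$$
g_e(x)=\varphi_e\big((|x|/t_e)^{1/\ell_i}\big)=\psi_e\big(|x|^{1/\ell_i}\big),\qquad x\in W_e,
$$
where the $\varphi_e:[0,1]\to X$ are $C^\infty$ embeddings. We require that their images are pairwise disjoint and that their union contains the ends of all the $W_i$. We call $(t_i,\varphi_e)$ the *data* of $g$. The symbol $g^j$ stands for a composition of $j$ branches, and $f$ for the inverse of $g$.

Set $X_0:=X$, $X_{n+1}:=\bigcup_eg_e(X_n\cap W_e)$ and $K:=\bigcap_n X_n$. The components of $X_n$ are the *cylinders of depth $n$*. They correspond to itineraries of length $n$ under $f$. Their ends belong to $K$ in the situation of Definition 2.1 below, and are called *endpoints*. The components of $X_{n-1}\setminus X_n$ are the *gaps of generation $n$*. The complement of $X$ counts as generation $0$. Two systems have the same *type* if they have the same itineraries, with cylinders lying in the same halves $W_e$ and in the same order.

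### 2.2. Bounded combinatorics

**Definition 2.1.** A system, or its type, is *$B$-bounded* if the following holds.

1. Each $c_i$ belongs to $K$, and the cylinder $W_i(n)$ of depth $n$ which contains $c_i$ contains smaller cylinders on both sides of $c_i$.
2. For all $x\in K$ and $n\ge1$, the points $x,f(x),\dots,f^{Bn}(x)$ visit every cylinder of depth $n$.

Let $W_e(n)$ denote the halves of $W_i(n)$. Fix an $f$-invariant probability measure $\mu$ on $K$.

**Lemma 2.2.** *For a $B$-bounded system the following holds, with constants depending on $B$ and $N$.*

1. *A cylinder of depth $n$ has measure $\asymp1/n$. An interval of measure at most $A/n$ is visited at most $C(A)$ times by $An$ consecutive points of an orbit in $K$.*
2. *The points $f^j(c_i)$ with $0\le j\le n$ cut the cylinders of depth $n$ into pieces of measure $\asymp1/n$. In particular $\mu(W_e(n))\asymp1/n$.*
3. *An endpoint $p$ of a cylinder of depth $n$ can be written in a unique way as $g^j(c_i)$, and $1\le j\le n+2N$. We call $j$ the generation of $p$.*
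4. *Let $E\subset X$ be a closed interval of small enough measure with ends in $K$. Assume that $E$ is adjacent to a gap at its end $p$, and that no gap inside $E$ has smaller generation than this one. If $j$ is the generation of $p$, then $f^j$ maps $E$ homeomorphically onto an interval ending at a cut point.*

*Proof.* The itineraries form an infinite linearly recurrent subshift. By [DHS, Theorem 24], return times to a cylinder of depth $n$ are $\asymp n$. This gives (1). In particular $\mu$ has no atoms and every branch preserves it. A piece as in (2) is mapped by $g^{n+1}$ onto a cylinder of depth $2n+1$, and (2) follows.

The map $f$ sends an endpoint of depth $n$ to an endpoint of depth $n-1$ or to a cut point. The $2N$ ends of $X$ are also endpoints of depth $1$. Cut points are not endpoints, and no itinerary is periodic. This gives (3).

If (4) fails, some iterate of $E$ contains a gap of generation $1$ and ends at a point of bounded generation. Then it contains a cylinder of bounded depth, so $\mu(E)$ is not small. $\square$

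Extend the maps $\psi_e$ smoothly a little beyond their domains. For an endpoint $p=g^{j-1}\psi_e(0)$ define its *collar*
$$
V_p:=g^{j-1}\psi_e\big((-\delta_0,0)\big).
$$
If $\delta_0$ is small, the collars are well defined, pairwise disjoint and disjoint from $K$. Indeed $V_p$ lies in the gap at $p$, and only finitely many collars lie outside $X_1$.

### 2.3. First returns

The iterates $g^j(W_e(n))$ contain no cut point until they return to $\bigcup_iW_i(n)$. They do so at a time $r_e$, inside a single interval $W_{i'}(n)$. After linear rescalings, the first return is again a system with the same exponents. The intervals $g^j(W_e(n))$ with $1\le j\le r_e$ are called *floors*. They are pairwise disjoint and cover $K$.

**Lemma 2.3.** *We have $r_e\asymp n$, and all first returns are $B'$-bounded, with $B'$ depending only on $B$ and $N$.*

*Proof.* Definition 2.1 gives $r_e\lesssim n$. If $r_e<n$, then $g^{r_e}(c_i)$ is an end of both $W_{i'}(r_e)$ and $W_{i'}(n)$. These intervals then share a half, so $r_e\asymp n$ by Lemma 2.2(2). A cylinder of depth $m$ for the first return is a cylinder of depth $\lesssim mn$ for $g$. It is therefore visited within $\lesssim m$ returns. $\square$

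### 2.4. Reduction to systems

**Theorem 2.4.** *Let $g,g'$ be systems of the same $B$-bounded type and with the same exponents, all larger than $2$. Then $K$ and $K'$ are Cantor sets with dimension in $(0,1)$. The map $h:K\to K'$ which preserves itineraries extends to a $C^{1+\alpha}$ diffeomorphism, where $\alpha>0$ depends only on the type and on the exponents.*

*Proof of Theorem 1.2.* Let $g$ be the collection of inverse branches of $f$, restricted to the convex hull $X$ of $\bigcup_\alpha\overline{J_\alpha}$. Cylinders are defined as above. The semi-conjugacy maps their ends to ends of cylinders of $T$, which are never singular values, by the Keane property. By induction on the depth, $f$ and $T$ have the same itineraries. Hence Definition 2.1 is satisfied.

The combinatorial arguments of § 2.2 and § 2.3 apply to $g$ without change. Fix a large $n$ and use the charts $\psi$ of Definition 1.1 on the intervals $W_i(n)$. Then the first returns for $f$ and $f'$ are systems of the same bounded type, and Theorem 2.4 applies. Each floor is mapped into $\bigcup_iW_i(n)$ by a smooth diffeomorphism $g^j$. So the conjugacy extends to a $C^{1+\alpha}$ diffeomorphism on each floor, and then across the finitely many remaining gaps. $\square$

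## 3. A priori bounds

In this section we prove that the geometry is bounded. The polynomial dependence on the largest exponent will be needed in § 6.

**Theorem 3.1.** *Given $A,B,N$ and $\ell_*>2$, there is $C$ with the following property. Let $g$ be $B$-bounded with exponents in $[\ell_*,\ell^*]$, and let $I$ be a cylinder of depth $n\ge n_0(g,A)$. Then each cylinder of depth at most $An$ in $I$, each gap of generation at most $An$ in $I$, and both collars of $I$ have length at least $(\ell^*)^{-C}|I|$.*

For $A$ large, every cylinder of depth $n$ contains a gap of generation at most $An$. Hence $K$ is a Cantor set with dimension in $(0,1)$. If $I$ is a cylinder of depth $n$ or a gap of generation $n$, we get
$$
n^{-C}\lesssim|I|\lesssim n^{-c}\qquad\text{and}\qquad|X_n|\lesssim n^{-c}.\tag{3.1}
$$

We write $P(I,J)$ for the Poincaré length of $I$ in $J$ (see Appendix A), and we run the proof twice. In the first pass, $L$ is a large constant depending on $g$. It dominates the error terms $C_g\Sigma$ of Lemma A.1, because all the sums $\Sigma$ below are bounded. This gives the theorem with a constant depending on $g$, so $|X_n|\to0$. Then all the sums $\Sigma$ tend to zero as $n\to\infty$; for pieces of collars we use that the collars have finite total length. The second pass therefore works with $L=\log\ell^*$. Depths are always assumed large.

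### 3.1. Space around cylinders

The next lemma adapts the shortest interval argument for circle maps (see [Sw] and [GJSTV]).

**Lemma 3.2.** *There is $A_0=A_0(B,N)$ such that each cylinder $I$ of depth $n$ lies in an open interval $J$ with $\mu(J)\le A_0/n$ and $P(I,J)\le CL$.*

*Proof.* We first explain how to transport a pair $I\subset J$ with $\mu(J)\lesssim1/n$ along $\lesssim n$ steps of a $g$-orbit starting in $I\cap K$. If $J$ contains no cut point, we apply the branch to both intervals. Otherwise the step is *critical*. In that case we keep the parts of $I$ and $J$ on the side of the orbit, apply the root, add $(-\delta_0,0]$ to $J$, and apply $\psi_e$.

By Lemma 2.2(1), the number of critical steps is bounded. For $0\le s<1$ we have $(1-s^{1/\ell})/(1-s)\in[1/\ell,1]$. So a critical step increases $P$ by at most $\log\ell^*+C_g|gI|$. By Lemma A.1(1), the total increase of $P$ is at most $CL$.

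Now let $m:=\lfloor n/(B+1)\rfloor$ and let $I_0$ be the shortest cylinder of depth $m$. Let $J_0$ be the interior of the convex hull of $I_0$ and its two neighbours, a missing neighbour being replaced by a collar. Then $P(I_0,J_0)\le\log4$. There is $j\le Bm$ with $f^j(I)\subset I_0$. Transporting $(I_0,J_0)$ along the corresponding branches proves the lemma. $\square$

By Lemma 2.2(2), there is $A_1=A_1(B,N)$ such that
$$
\text{each component of }W_i(n)\setminus W_i(A_1n)\text{ has length at least }e^{-CL}|W_i(A_1n)|.\tag{3.2}
$$

**Lemma 3.3.** *Let $E,p,j$ be as in Lemma 2.2(4), with $\mu(E)\lesssim1/n$ and $j\lesssim n$. Write $E=G([0,y])$, where $G=g^{j-1}\psi_e$. Then $|V_p|\ge e^{-CL}|E|$, and $|G(Y)|\ge e^{-CL}|E|\,|Y|/y$ for every interval $Y\subset[0,y]$.*

*Proof.* Let $I:=[-\min(y,\delta_0/2),y]$. By (3.2) we have $P(I,J)\le CL$ for an interval $J=(-\delta_0,y')$ with $\mu(\psi_eJ)\lesssim1/n$. Transport this pair as above; the interval $I$ is never cut. Between critical steps we apply Lemma A.1(2). At a critical step, the derivative of the root on $I$ is at least $1/\ell^*$ times its mean. Hence $|G'|\ge e^{-CL}|G(I)|/|I|$ on $I$, and both claims follow. $\square$

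### 3.2. The role of the exponent two

**Lemma 3.4.** *We have $|W_e(n)|\le e^{CL}|W_e(2n)|$.*

*Proof.* For an interval $G$ on one side of $c_i$, set $\eta(G):=\int_Gdx/|x|$ and let $m(G)$ be the measure of the interval between $c_i$ and $G$. If a cylinder $I$ of depth $n$ contains a point at $\mu$-distance more than $A_0/n$ from $c_i$, then Lemma 3.2 gives $\eta(I)\le P(I,J)\le CL$.

Call a gap $G$ *principal* if its generation is at most $2A_0/m(G)$. The other gaps satisfy $\eta(G)\le CL$. An interval whose points have $\mu$-distance $\asymp s$ from $c_i$ consists of boundedly many principal gaps and a set with $\eta\le CL$. So it is enough to bound $\eta$ on principal gaps.

Fix a large $A_2$. A *cluster* is the closed interval $J$ between two principal gaps $G^-,G^+$ on opposite sides of a cut point, with $m(G^-)/m(G^+)\in[1/A_2,A_2]$. Set $o(J):=\eta\big(G^+\cap(-G^-)\big)$. The number of clusters with measure in $[s,2s]$ is bounded.

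Let $G$ be principal. By (3.2), its mirror image $-G$ lies at $\mu$-distance between $m(G)/A_2$ and $A_2m(G)$ from the cut point, except for a part with $\eta\le CL$. Therefore
$$
\eta(G)\le CL+\sum_{J\text{ bounded by }G}o(J).\tag{3.3}
$$

Conversely, let $J$ be a cluster of small measure. We have $o(J)\le\log\big(2|J\cup G^\pm|/|J|\big)$ for both signs. Let $G_0$ be a gap of least generation in $G^-\cup J\cup G^+$. By symmetry assume $G_0\ne G^+$, and apply Lemma 3.3 to the interval $E$ which goes from $G_0$ to the far end of $G^+$.

If $G_0\subset J$, then $|J|\ge|G_0|\ge e^{-CL}|G^+|$, so $o(J)\le CL$. If $G_0=G^-$, then $f^j(J)$ is the interval between a cut point and the gap $G':=f^j(G^+)$. The first branch of $g^j$ divides $\eta(G')$ by its exponent, so Lemma 3.3 gives
$$
o(J)\le CL+\eta(G')/\ell_*.\tag{3.4}
$$
In this case call *parents* of $J$ the clusters bounded by $G'$, if there are any. A parent has measure between $(1+1/A_2)\mu(J)$ and $(1+A_2)\mu(J)$.

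The gap $G'$ determines $J$, because $J$ is the first $g$-iterate of $f^j(J)$ with a cut point in its interior. A cluster is bounded by two gaps, so it is a parent of at most two clusters. Hence there are at most $C(k+1)2^k$ chains of $k$ successive parents starting from $J$.

By (3.3) and (3.4) we have $o(J)\le CL+\ell_*^{-1}\sum o(J')$, summing over the parents $J'$. Iterate this inequality until the measure exceeds a fixed threshold depending on $g$. This takes a number of steps which tends to infinity as $\mu(J)\to0$. Since $\ell_*>2$, we obtain
$$
o(J)\le CL\sum_{k\ge0}(k+1)(2/\ell_*)^k+o(1).
$$
Together with (3.3), this proves the lemma. $\square$

### 3.3. End of the proof of Theorem 3.1

First let $I'\subset W_i(n)$ be a cylinder of depth $An$, and let $J:=W_i(n/A_1)$. By (3.2) we have $P(I',J)\le e^{CL}|I'|/|W_i(n)|$. Apply $g$ to both intervals until the image of $I'$ contains a cut point, which takes $\lesssim n$ steps. Whenever the image of $J$ contains a cut point before that time, keep only the half which contains the image of $I'$.

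This happens boundedly many times. By Lemma 3.4, the image of $I'$ is then at relative distance at least $e^{-CL}$ from the cut point, so $P$ is multiplied by at most $e^{CL}$. The other steps are controlled by Lemma A.1(3). At the end both intervals are cylinders of depth $\asymp n$ around a cut point, so $P\ge e^{-CL}$ by Lemma 3.4. Hence $|I'|\ge e^{-CL}|W_i(n)|$.

A general cylinder $I$ satisfies the assumptions of Lemma 3.3 at both its ends. That lemma transfers the last estimate to the subcylinders of $I$, and it bounds the collars of $I$. Finally, a gap of generation at most $An$ contains a collar of an adjacent cylinder of depth $An$. The theorem is proved. $\square$

## 4. Proof of Theorem 2.4

In this section we prove Theorem 2.4 assuming Theorem 4.1 and Theorem 4.4 below.

**Theorem 4.1.** *Given $B$ and $N$, there is $\ell^\sharp>2$ with the following property. Let $g,g'$ have the same $B$-bounded type and all exponents equal to $\ell^\sharp$. Then the conjugacy $h:K\to K'$ satisfies*
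$$
\frac{h(x)/x}{h(y)/y}\to1
$$
*when $x,y\in K$ tend to a cut point from the same side with $x\asymp y$.*

Fix the type in Theorem 2.4. By Lemma 2.3 we may increase $B$ so that all its first returns are $B$-bounded. Let $\mathcal L$ be the segment which joins the given exponents to $(\ell^\sharp,\dots,\ell^\sharp)$. In this section, constants are uniform for exponents in $\mathcal L$.

### 4.1. Renormalization

Fix a large integer $q$. The *windows of level $k$* are $W_i^0:=W_i$ and $W^k_i:=W_i(q^k)$ for $k\ge1$. The first return $g_k$ to these windows is the $k$-th *renormalization*, and its floors are the *floors of level $k$*. The type of $g_k$ inherits the deeper windows.

Let $\mathfrak T$ be the set of these types with their windows, together with their limits. Here convergence means that the arrangement up to any given depth stabilizes. All types in $\mathfrak T$ are $B$-bounded, by Lemma 2.2(2). From now on we consider all systems with type in $\mathfrak T$ and exponents in $\mathcal L$.

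A floor of level $k$ lies in a cylinder of depth $\gtrsim q^k$, and its ends have generation $\lesssim q^k$. It is divided into floors of level $k+1$ and gaps, which we call its *children*. By Theorem 3.1 the following holds for large $k$.

- Floors and windows are at most a bounded multiple of their collars. The halves, the branch images and the gaps of generation $1$ of $g_k$ have length $\asymp1$. These constants do not depend on $q$.
- The ratio between a child and its floor is at least $c(q)>0$. If the child is a floor, the ratio is $\lesssim q^{-c}$.

Let $\mathbb C_\tau$ be the complex plane slit along $\mathbb R\setminus(-2\tau,1+2\tau)$. The next lemma is the usual approximation by the Epstein class (see [MS, Chapter VI]).

**Lemma 4.2.** *There is $\tau>0$, independent of $q$, with the following property. For every system and all large $k$ there are data $\hat g_k$ whose maps $\varphi_e$ are real and univalent on $\mathbb C_\tau$, and whose $C^0$ distance from the data of $g_k$ is $O(\theta^k)$.*

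*Proof.* For $\tau$ small, a map $\varphi_e$ of $g_k$ extends to $(-3\tau,1+3\tau)$ through the collars. It is a composition of roots and of maps $\psi_{e'}$ of $g$. Let $I_j$ be the successive images of $(-2\tau,1+2\tau)$. By Lemma A.1(2) each of them is comparable to the image of $[0,1]$ inside it. So $\sum|I_j|=O(\theta^k)$ by (3.1).

Replace each factor $\psi_{e'}$ by the affine map which agrees with it at the ends of $I_j$. This moves points by $O(|I_j|)$ in the Poincaré metric of the next interval. Roots and affine maps do not expand these metrics, so the total displacement is $O(\theta^k)$. A composition of roots and affine maps is univalent on the slit plane. $\square$

### 4.2. Towers

Let $\Omega$ and $\Omega'$ be the complex neighbourhoods of $[0,1]$ of radii $\tau/2$ and $\tau$. Let $\mathcal B$ be the real Banach space of data $(t_i,\varphi_e)$ with $\varphi_e$ real, bounded and holomorphic on $\Omega$. By Koebe's theorem, the $\hat g_k$ lie in a fixed compact subset of $\mathcal B$ for large $k$. We will use the two-constants theorem in the following form: a function which is bounded on $\Omega'$ and is $O(\epsilon)$ on $[0,1]$ is $O(\epsilon^c)$ on $\Omega$.

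A *tower* is a limit $(g_k)_{k\in\mathbb Z}$ of shifted sequences $(\hat g_{k+k_j})_k$ with $k_j\to\infty$, or a limit of such limits. Towers form a compact shift-invariant set. Each member of a tower is a system with type in $\mathfrak T$, and its renormalization is the next member. Its maps $\varphi_e$ are univalent on $\mathbb C_\tau$, and it satisfies the a priori bounds at all depths with uniform constants.

Write the ends of the next windows in the form $g^j(c_i)$. Then the data of $g_{k+1}$ are given by a formula $R_k$ in the data of $g_k$ and in the exponents. This formula depends only on the type, and only finitely many formulas occur.

**Lemma 4.3.** *If $q$ is large, then along towers the maps $R_k$ extend analytically, in the data and in the exponents, to balls of uniform radius in $\mathcal B$. Their values are uniformly bounded on $\Omega'$.*

*Proof.* The partial compositions which form a new map $\varphi_e$ are univalent on $\mathbb C_\tau$, and they send $[0,1]$ to intervals of length $\lesssim q^{-c}$. By Koebe's theorem they send $\overline{\Omega'}$ to sets of diameter $\lesssim q^{-c}$. For $q$ large these sets lie compactly in $\Omega$, or in the slit domain of the next root. This persists under perturbation, uniformly by compactness. $\square$

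We fix such a $q$. The derivatives of the $R_k$ map the unit ball of $\mathcal B$ into a fixed compact set. For every system we have $\|R_k(\hat g_k)-\hat g_{k+1}\|=O(\theta^k)$.

**Theorem 4.4.** *Let $(g_k)$ be a tower. Every bounded sequence $(w_k)_{k\in\mathbb Z}$ in $\mathcal B$ with $w_{k+1}=DR_k(g_k)w_k$ is zero.*

### 4.3. Expansivity and shadowing

We now derive hyperbolicity from the absence of bounded solutions, in the spirit of [SS]. For a system $g$ put $D_k:=DR_k(\hat g_k)$.

**Lemma 4.5.** *There are uniform $m$ and $C$ such that, for every system, all large $k$ and all vectors $w_j$,*
$$
\|w_k\|\le\tfrac12\max_{|j-k|\le m}\|w_j\|+C\max_{k-m\le j<k+m}\|w_{j+1}-D_jw_j\|.
$$

*Proof.* It is enough to prove this along towers, with $1/4$ in place of $1/2$. Otherwise take counterexamples with $m,C\to\infty$, normalized so that the first maximum is $1$. By compactness they accumulate on a nonzero bounded solution along a tower. This contradicts Theorem 4.4. $\square$

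**Lemma 4.6.** *There is a uniform $\epsilon_0>0$ with the following property. If $g,g'$ have the same type and exponents and $\limsup\|\hat g_k-\hat g'_k\|<\epsilon_0$, then $\|\hat g_k-\hat g'_k\|=O(\theta^k)$.*

*Proof.* Let $w_k:=\hat g'_k-\hat g_k$ and $M_k:=\sup_{j\ge k}\|w_j\|$. Then $\|w_{k+1}-D_kw_k\|\lesssim\|w_k\|^2+O(\theta^k)$. Lemma 4.5 gives $M_k\le(\frac12+C\epsilon_0)M_{k-m}+O(\theta^k)$. $\square$

**Lemma 4.7.** *For every $\epsilon>0$ there is a uniform $\delta>0$ with the following property. Let $g$ have exponents $\ell$, and let $\ell'\in\mathcal L$ satisfy $|\ell'-\ell|<\delta$. Then for all large $k_1$ there is a system with exponents $\ell'$ and the type of $g_{k_1}$, whose successive renormalizations $x_k\in\mathcal B$ satisfy $\|x_k-\hat g_k\|<\epsilon$ for $k\ge k_1$.*

*Proof.* Let $S_k\subset\mathcal B$ be the space of vectors whose orbit under $D_k,D_{k+1},\dots$ is bounded. We claim that its codimension is bounded for large $k$.

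Let $F$ be finite-dimensional with $F\cap S_k=\{0\}$. For an orbit starting in $F\setminus\{0\}$ put $M_j:=\max_{k\le i\le j}\|w_i\|$. For $j$ large, uniformly on $F$, this maximum is attained after time $k+m$. Lemma 4.5 then gives $M_{j+m}\ge2M_j$, and so $\|w_j\|\gtrsim M_j$. It follows that $\|w_{j+1}\|\gtrsim\|w_j\|$. Thus $D_j$ is uniformly bounded below on a space of dimension $\dim F$. Since $D_j$ maps the unit ball into a fixed compact set, the claim follows.

The maps $\mathcal B/S_k\to\mathcal B/S_{k+1}$ induced by $D_k$ are injective, so they are bijective from some $k_0$ on. Let $U$ be a complement of $S_{k_0}$. If $(\xi_k)_{k\ge k_0}$ has finite support, the equation
$$
w_{k+1}-D_kw_k=\xi_k\tag{4.1}
$$
therefore has a bounded solution with $w_{k_0}\in U$. Lemma 4.5 gives $\|w\|_\infty\lesssim\|w_{k_0}\|+\|\xi\|_\infty$. Since $U$ is finite-dimensional and $U\cap S_{k_0}=\{0\}$, compactness gives $\|w\|_\infty\le C_g\|\xi\|_\infty$. Passing to the limit, we solve (4.1) for every bounded $\xi$.

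Iterating Lemma 4.5 we get $\sup_{k\ge k_1}\|w_k\|\le3C\|\xi\|_\infty$ for $k_1$ large, where $C$ is uniform. Now consider the map $(x_k)\mapsto(x_{k+1}-R_k(x_k))$ on bounded sequences, with exponents $\ell'$. At $(\hat g_k)_{k\ge k_1}$ its value is $O(\delta)+o(1)$, and nearby its derivative is close to the operator in (4.1). Newton's method (Graves' theorem [Gr]) gives a zero $(x_k)$ within distance $\epsilon$.

The fact that each end of a window is an end of a branch image is an identity between compositions of branches. So it holds for all data in the image of $R_k$. The other points which enter one renormalization step are a definite distance apart, so their order is unchanged. After dropping the first term, the $x_k$ are thus the renormalizations of a system whose floors of all levels are arranged as for $g$. This system has the required type. $\square$

### 4.4. Continuation in the exponents

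**Proposition 4.8.** *If $g,g'$ have the same type in $\mathfrak T$ and the same exponents in $\mathcal L$, then the $C^0$ distance between the data of $g_k$ and $g'_k$ is $O(\theta^k)$.*

*Proof.* By Lemma 4.6 it is enough to show that $\limsup\|\hat g_k-\hat g'_k\|<\epsilon_0$.

Assume first that all exponents equal $\ell^\sharp$. Let $(t_i,\varphi_e)$ and $(t'_i,\varphi'_e)$ be limits of $\hat g_k$ and $\hat g'_k$ along a common subsequence. By Theorem 4.1, the correspondence between their endpoints is $x\mapsto x$ on $[0,1]$ and $x\mapsto(t'_i/t_i)x$ on $[-t_i,0]$. Hence $\varphi'_e(y)$ is the image of $\varphi_e(y)$ under this correspondence whenever $\varphi_e(y)$ is an endpoint.

Consider the branch whose image contains $c_i$. Both relations $\varphi'_e=\varphi_e$ and $\varphi'_e=(t'_i/t_i)\varphi_e$ hold at infinitely many points. By analyticity $t'_i=t_i$, and then $\varphi'_e=\varphi_e$ for all $e$. So the proposition holds at this end of $\mathcal L$.

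Now take $\delta$ from Lemma 4.7 for $\epsilon=\epsilon_0/3$. Assume that the proposition holds at $\ell'$, for all types in $\mathfrak T$, and let $|\ell-\ell'|<\delta$. Given $g,g'$ with exponents $\ell$, shadow them by $(x_k)$ and $(x'_k)$ with exponents $\ell'$. Then $\|x_k-x'_k\|\to0$, so $\limsup\|\hat g_k-\hat g'_k\|<\epsilon_0$. Finitely many such steps cover $\mathcal L$. $\square$

### 4.5. End of the proof of Theorem 2.4

Let $I$ be a floor of level $k$ and let $j:=\lfloor(1-\epsilon)k\rfloor$ with $\epsilon$ small. The floor of level $j$ which contains $I$ lands in a window of level $j$ under a diffeomorphism $g^r$. By Lemma A.1(3), this map changes the ratios between $I$ and its children by a factor $1+O(\theta^{k-j})$.

In the coordinates of $g_j$, the images of the children have length at least $C^{-(k-j+1)}$. Their ends are obtained by composing $O(k-j+1)$ uniformly Lipschitz maps built from the data of $g_j,\dots,g_k$. By Proposition 4.8 they differ for $g$ and $g'$ by $O(C^{k-j}\theta^j)$. So for $\epsilon$ small, corresponding ratios for $g$ and $g'$ agree up to a factor $1+O(\theta^k)$.

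It follows that $|h(I)|/|I|$ converges exponentially to a limit $D(x)>0$ as the floors $I$ shrink to $x\in K$. Let $x\ne y$ in $K$, and let $k$ be the level of the smallest floor which contains both, so that $|x-y|\gtrsim C^{-k}$. Every gap between $x$ and $y$ is stretched by $D(x)(1+O(\theta^k))$, and both Cantor sets have length zero. Hence
$$
\frac{h(y)-h(x)}{y-x}=D(x)+O(|x-y|^\alpha).
$$
Extend $h$ by cubic interpolation on small gaps, and by smooth diffeomorphisms with matching derivatives on the finitely many others. This gives a $C^{1+\alpha}$ diffeomorphism. The remaining claims follow from Theorem 3.1. $\square$

## 5. The Thurston map on vector fields: proof of Theorem 4.4

Fix a tower and a sequence $(w_k)$ as in Theorem 4.4, with $\|w_k\|\le1$, and put $g:=g_0$. We will choose a small $\beta>0$ and then a much smaller $\epsilon>0$. Set
$$
A:=\sup_{k\ge0}e^{-\epsilon k}\|w_k\|,\qquad Z:=\limsup_{k\to+\infty}\|w_k\|.
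$$
Constants are uniform over towers, and those which appear in exponents do not depend on $\beta$ or $\epsilon$. Compositions of branches are now univalent on slit planes. So they do not expand Poincaré metrics, and Koebe's theorem applies to them.

### 5.1. The velocity of the Cantor set

Let $g^t:=R_{-1}(g_{-1}+tw_{-1})$. Its $k$-th renormalization is defined for small $t$ and has derivative $w_k$ at $t=0$. Write $\partial_tg^t_e=\omega\circ g_e$ at $t=0$, where $\omega$ is a smooth compactly supported vector field with $\|\omega\|_{C^2}\lesssim A$. Each endpoint $p$ moves with a velocity $v(p)$. For an interval $I$ bounded by endpoints, let $\sigma(I):=\partial_t\log|I|$ be the mean slope of $v$ on $I$.

**Lemma 5.1.** *If $I'$ is a child of a floor $I$ of level $k$, then*
$$
|\sigma(I')-\sigma(I)|\le Z_k:=C\sum_{j=0}^k\theta^{k-j}\|w_j\|.
$$
*The field $v$ extends to $K$. It satisfies $v(c_i)=0$ and $|v(x)-v(y)|\lesssim A|x-y|^{1-C\epsilon}$, and away from the cut points*
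$$
v\circ g=Dg\cdot v+\omega\circ g.\tag{5.1}
$$

*Proof.* For $0\le j\le k$, let $S_j$ be the set of ends of the children of $I$, after landing in a window of level $j$, in the coordinates of $g_j$. Then $S_j=\Gamma_j(S_{j+1})$, where $\Gamma_j$ is the inverse of a rescaled landing map. Since $q$ is large we have $c\le|\Gamma_j'|\le\frac12$. Moreover $\Gamma_j$ is bounded in $C^3$, and $\partial_t\Gamma_j=O(\|w_j\|)$ in $C^2$.

Put $m_j:=\max_{j\le i\le k}\|w_i\|$. By descending induction, the points of $S_j$ have velocity $O(m_j)$, and the logarithms of their mutual distances have derivative $O((k-j+1)m_j)$. The set $S_{j+1}$ has diameter $\lesssim2^{j-k}$. So $\Gamma_j$ contributes $O\big(2^{j-k}(k-j+1)m_j\big)$ to $\sigma(I')-\sigma(I)$. Summing over $j$ gives the first claim.

Hence $|\sigma(I)|\lesssim Ae^{\epsilon k}$, and the Hölder estimate follows from the a priori bounds. The relative position of $c_i$ in $W^k_i$ has derivative $O(1)$, so $v(c_i)=0$. Equation (5.1) holds at endpoints by differentiation, and on $K$ by continuity. $\square$

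### 5.2. The energy inequality

For a compactly supported field $v\in H^{3/2}(\mathbb R)$, let $E(v)$ be the Dirichlet integral of the harmonic extension of $v'$ to the upper half-plane. It is a constant multiple of $\iint|v'(x)-v'(y)|^2(x-y)^{-2}\,dx\,dy$. If $v(0)=0$, write $v(x)=x\,u^\pm(\log|x|)$ for $\pm x>0$, and set
$$
O(v):=\sum_\pm\iint_{|s-s'|\le1}|u^\pm(s)-u^\pm(s')|^2\,ds\,ds'+\int|u^+-u^-|^2\,ds.
$$
The map $y=|x|^{1/\ell}$ pushes each half of $v$ to the field $y\,u^\pm_\ell(\log y)$ on $y>0$, where $u^\pm_\ell(s):=u^\pm(\ell s)/\ell$. Given a probability density $\kappa$, extend this field to $y<0$ by $y\,(\kappa*u^\pm_\ell)(\log|y|)$. Call the resulting fields $v^\pm$.

**Lemma 5.2.** *For $\ell$ in a compact subset of $(2,\infty)$, there are a smooth compactly supported $\kappa$ and a constant $c>0$ such that*
$$
E(v^+)+E(v^-)\le E(v)-c\,O(v).
$$

*Proof.* Smooth fields which vanish near $0$ are dense among the fields of $H^{3/2}$ with $v(0)=0$. So we may assume $u^\pm\in C_c^\infty(\mathbb R)$. The logarithm maps the half-plane onto a strip of width $\pi$, where $v'$ has boundary values $u^\pm+(u^\pm)'$. By conformal invariance,
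$$
2\pi E(v)=\int(1+k^2)\,k\left[\tanh\frac{\pi k}2\,\big(|\hat u^+|^2+|\hat u^-|^2\big)+\frac{|\hat u^+-\hat u^-|^2}{\sinh\pi k}\right]dk.\tag{5.2}
$$
Let $\kappa$ be even. The same formula for $v^\pm$ reads
$$
2\pi E(v^\pm)=\int(1+k^2)\,k\left[\tanh\pi k+\coth\pi k\,\Big(\hat\kappa(k)-\frac1{\cosh\pi k}\Big)^2\right]|\hat u^\pm_\ell|^2\,dk.
$$
Since $\hat u^\pm_\ell(k)=\ell^{-2}\hat u^\pm(k/\ell)$, the first term equals $\int(\ell^{-2}+k^2)\,k\tanh(\pi\ell k)\,|\hat u^\pm|^2dk$. We claim that for $k>0$ and $\ell>2$,
$$
(\ell^{-2}+k^2)\tanh\pi\ell k<\big(\tfrac14+k^2\big)\tanh2\pi k\le(1+k^2)\tanh\frac{\pi k}2.\tag{5.3}
$$
The first inequality says that $(1+x^{-2})\tanh\pi x$ is decreasing, which follows from $\sinh2\pi x>\pi x(1+x^2)$. With $a:=\tanh(\pi k/2)$, the second is equivalent to
$$
k^2(1-a^2)(3+a^2)\le a^2(5+a^2).
$$
This holds because $a^2/(1-a^2)=\sinh^2(\pi k/2)\ge k^2$.

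The difference between the outer terms of (5.3), multiplied by $k$, is asymptotic to $\pi(\frac12-\frac1\ell)k^2$ at $0$ and to $(1-\ell^{-2})k$ at infinity. So it is at least $c\min(k^2,1)$. Together with the last term of (5.2), it controls $O(v)$.

Finally, $1/\cosh\pi k$ is the Fourier transform of the probability density $(2\pi\cosh(s/2))^{-1}$. Take $\kappa$ close to this density in the Schwartz topology. Then the second term in $E(v^\pm)$ has a symbol which is an arbitrarily small multiple of $\min(k^2,1)$. $\square$

### 5.3. Iteration

Fix a large $M$. The *marked points* are the ends of the cylinders of depth $M$ and the points $f^j(c_i)$ with $0\le j\le M$. By Lemma 2.2(2) there is a level $m$, with $q^m\asymp M$, whose floors contain at most one marked point each.

Let $I$ be an interval $W_i$ or a floor of level at most $m$. Let $a_I$ be the affine field which agrees with $v$ at the ends of $I$, and let $a_I^-$ be the corresponding field for the parent of $I$. The parent of a floor of level $0$ is some $W_i$, and $a^-_{W_i}:=0$. Let $\chi_I$ be a rescaled copy of a fixed bump function, equal to $1$ on $I$ and supported in a small definite enlargement of $I$. Start from
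$$
\sum_I\chi_I\cdot(a_I-a^-_I),
$$
which equals $a_I$ on each floor $I$ of level $m$. Add multiples of the last bump functions, so that the result $v_0$ agrees with $v$ at the marked points.

Terms of the same level have supports which are separated in proportion to their lengths, so their energies add up to a bounded factor. By Lemma 5.1, $E(v_0)^{1/2}\lesssim\sum_{k\le m}q^{k/2}Z_k+q^{m/2}\sup_{k\ge m}Z_k$. Hence
$$
\limsup_{M\to\infty}E(v_0)/M\lesssim Z^2,\qquad\operatorname{Lip}(v_0)\lesssim AM^{C\epsilon}.\tag{5.4}
$$
Here and below, $E$ and $O$ are summed over the $N$ lines.

Given $v_n$ with $v_n(c_i)=0$, let $v_{n,e}$ be the $2N$ fields given by § 5.2. Fix cutoffs $0\le\zeta_e\le1$, equal to $1$ near the domain of $\psi_e$ and supported within a small distance $\delta\le\delta_0/5$ of it. Define
$$
v_{n+1}:=\omega+\sum_e(\psi_e)_*(\zeta_e\,v_{n,e}).
$$
Then $v_{n+1}\circ g=Dg\cdot v_n+\omega\circ g$ on $X$ away from the cut points. By (5.1), $v_n$ agrees with $v$ at the ends of the cylinders of depth $M+n$ and at the points $f^j(c_i)$ with $j\le M-n$. In particular $v_n(c_i)=0$ for all $n\le M$.

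Multiplying a field $y$ by a cutoff $\zeta$ increases $E$ by at most $C\|y\|^2_{H^1}$. Indeed $(\zeta y)'=\zeta y'+\zeta'y$, the cross term is bounded by $C\|\zeta y'\|_{L^2}\|\zeta'y\|_{H^1}$, and for $p=y'$ we have
$$
\iint\frac{|\zeta p(x)-\zeta p(x')|^2}{(x-x')^2}=\iint\zeta(x)\zeta(x')\frac{|p(x)-p(x')|^2}{(x-x')^2}+O(\|p\|^2_{L^2}).
$$
The same bound holds for a smooth change of coordinates, because it changes the kernel $(x-x')^{-2}$ by a bounded function. Cross terms between disjoint supports, and with $\omega$, are estimated in the same way. Also $\|v_{n,e}\|_{H^1}\lesssim\|v_n\|_{H^1}+\|v_{n+1}\|_{H^1}+A$. So Lemma 5.2 gives
$$
E(v_{n+1})\le E(v_n)-c\,O(v_n)+C\big(\|v_n\|^2_{H^1}+\|v_{n+1}\|^2_{H^1}+A^2\big).\tag{5.5}
$$

### 5.4. Control inside the gaps

**Lemma 5.3.** *If $\beta$ is small and $\epsilon$ is much smaller, then $\frac1M\sum_{n\le M}\|v_n\|^2_{H^1}\lesssim A^2$.*

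*Proof.* Write $v_n=y_n+z_n$, where $y_n$ is produced by the same iteration with the extension by zero to the negative half-lines. Then $z_n$ is supported in the collars of generation at most $n$.

*Part (1): the fields $y_n$.* We claim that $|y_n'|\lesssim AM^{C\epsilon}$ everywhere. We also claim that, for $n$ larger than a constant, $|y'_n|\lesssim A(1+j)^{C\epsilon}$ on gaps of generation $j\le n/2$.

On gaps of generation $0$ and $1$ this is clear: after a bounded number of steps, $y_n$ is there a sum of boundedly many transports of $\omega$. Elsewhere we follow an orbit $I_0,I_1=g(I_0),\dots$, where $I_0$ is a gap of generation $1$ or an interval between consecutive marked points. Put $\Lambda:=j$ in the first case and $\Lambda:=M$ in the second. The intervals $I_r$ are not cut, they have bounded overlap, and the field agrees with $v$ at their ends. Their lengths are $\gtrsim\Lambda^{-C}$, and so are their distances from the cut points, unless they end at one.

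On $I_r$, split the field into its affine interpolant and a remainder which vanishes at both ends. By Lemma 5.1 the affine part $\sigma x+b$ has slope $O(A\Lambda^{C\epsilon})$. After the root its derivative is $\sigma/\ell-(1-1/\ell)b/x$. The oscillation of this function is at most the difference of the values of $v(x)/x$ at the ends of $I_r$. So one step adds to the remainder a term with Lipschitz constant
$$
\lesssim A\Lambda^{C\epsilon}\big(\eta_r+|I_{r+1}|\big),
$$
where $\eta_r:=\int_{I_r}dx/|x|$, or $\eta_r:=0$ if $I_r$ ends at a cut point. The sum of the brackets is $\lesssim1+\log\Lambda$.

Later steps multiply Lipschitz constants of remainders by a bounded factor. Indeed $(G_*y)'\circ G=y'+yG''/G'$, and by Koebe's theorem $|G''/G'|$ is at most a multiple of the inverse distance to the ends. The claim follows.

*Part (2): a maximum principle for $z_n$.* Let $k(x)$ be the last level whose window contains $x$, with $k(x):=0$ outside $X$. Put
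$$
U_n:=\sup_{x\ne0}e^{-\beta k(x)}|v_n(x)/x|.
$$
Let $x=G(y)\in V_p$, where $G=g^{j-1}\psi_e$ and $-\delta\le y<0$. Let $k:=k(x)$, and let $k'$ be the level of the point of $W_e$ with modulus $|y|^\ell$. Since $\kappa$ has compact support,
$$
|z_n(x)|\le\ell^{-1}e^{C\beta}\,U_{n-j}\,e^{\beta k'}\,|yG'(y)|,\qquad|z'_n(x)|\lesssim U_{n-j}\,e^{\beta k'}.\tag{5.6}
$$
The map $G$ does not expand the Poincaré metric of $(-\delta_0,0)$. So
$$
|yG'(y)|\le\tfrac54\operatorname{dist}(x,\partial V_p)\le\tfrac54\min(|x|,|x-p|).
$$
We also have
$$
|x-p|\lesssim\theta^{k'-k}|x|.\tag{5.7}
$$
If $q^{k'}\lesssim j$, this holds because $V_p$ lies in a gap of generation at least $j-2N$. Otherwise $g^j(W_e^{k'})$ is a floor of level $k'$ which ends at $p$, and by Koebe's theorem $|x-p|$ is at most a multiple of its length.

Since $\ell>2$, for small $\beta$ these estimates give
$$
|z_n(x)/x|\le\tfrac34\,U_{n-j}\,e^{\beta k(x)}.\tag{5.8}
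$$
Use this first with $\beta=0$. Together with Part (1) and (5.6), it gives $\operatorname{Lip}(v_n)\lesssim AM^{C\epsilon}$.

Now take $\beta>0$. If $x\in X_{\lfloor n/2\rfloor}$, compare $v_n(x)$ with the value of $v$ at the end of its cylinder nearer to the cut point, or at the cut point itself. This gives
$$
|v_n(x)|\lesssim A|x|^{1-C\epsilon}+AM^{C\epsilon}\min(|x|,n^{-c}).
$$
Otherwise Part (1) gives $|y_n(x)|\lesssim A|x|^{1-C\epsilon}$, and (5.8) applies with $j\le n/2+2N$. Hence for some small $\beta'>0$ depending on $\beta$, and for $n$ larger than a constant,
$$
U_n\le CA\big(1+M^{C\epsilon}n^{-\beta'}\big)+\tfrac34\max_{n/3\le r<n}U_r.
$$
By induction $U_n\lesssim A(1+M^{C\epsilon}n^{-\beta'})$.

*Part (3): conclusion.* By (5.7) we have $e^{\beta k'}\lesssim|x-p|^{-C\beta}$. By (3.1), the sum of $|G|^{1-C\beta}$ over all bounded gaps $G$ converges for small $\beta$. Therefore
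$$
\|v'_n\|^2_{L^2}\lesssim A^2\big(1+M^{C\epsilon}n^{-\beta'}\big)^2+A^2M^{C\epsilon}\,|X_{\lfloor n/2\rfloor}|.
$$
Averaging over $n$ proves the lemma when $\epsilon$ is small enough. $\square$

### 5.5. End of the proof of Theorem 4.4

By Lemma 5.3, the averages $\frac1M\sum_{n<M}v_n$ are bounded in $H^1$. Let $\bar v$ be a uniform limit of them as $M\to\infty$. It extends $v$, and it solves (5.1) on all of $X$ away from the cut points. Sum (5.5) over $n$ and use (5.4) and the convexity of $O$. We get
$$
O(\bar v)\lesssim A^2+Z^2.
$$

Fix $k\ge1$. Let $\lambda_i$ be the mean of the function $u^+$ of $\bar v$ on the unit interval below $\log|W^k_i|$. Let $v^*$ be the field $\bar v-\lambda_ix$ in the coordinates of $g_k$, and put $\omega_k:=v^*-(g_k)_*v^*$ on the branch images. The norm $\|\omega_k\|_{L^2}$ is controlled by the oscillation of $u^\pm$ at the levels $k+r$, $r\ge0$, with weights which decay exponentially in $r$. Therefore
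$$
\sum_{k\ge1}\|\omega_k\|^2_{L^2}\lesssim O(\bar v).
$$

By (5.1), $\omega_k$ is the variation of the first return of $g^t$, in linear coordinates which are dilated at the rates $\lambda_i$. The ends of the windows have bounded generation for $g_k$, so in these coordinates their velocities are $O(\|\omega_k\|_{C^0})$. Passing to the standard normalization, we get
$$
\|w_k\|_{C^0}\lesssim\|\omega_k\|_{C^0},\qquad\|\omega_k\|_{C^1}\lesssim1+\|\omega_k\|_{C^0}.
$$
By interpolation and the two-constants theorem, $\|w_k\|$ is small whenever $\|\omega_k\|_{L^2}$ is small. So for every $\eta>0$,
$$
\#\{k\ge1:\|w_k\|>\eta\}\le C(\eta)\,(A^2+Z^2).\tag{5.9}
$$

This shows first that $Z=0$. Next apply (5.9) to the tower shifted far into the past. The bound is uniform, so $w_k\to0$ also as $k\to-\infty$. Then the number $A$ of the shifted tower tends to zero, and (5.9) shows that no $k$ satisfies $\|w_k\|>\eta$. Theorem 4.4 is proved. $\square$

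## 6. The Thurston map on diffeomorphisms: proof of Theorem 4.1

In this section we repeat the scheme of § 5 with a nonlinear energy. All exponents are equal to a large number $\ell$.

### 6.1. The energy

Let $h$ be an increasing $C^{1,1}$ diffeomorphism of the circle $\mathbb R\cup\{\infty\}$. Let $\lambda:=(x-y)^{-2}dx\,dy$ be the Liouville measure, and write $(h\times h)^*\lambda=J_h\lambda$. Define
$$
\mathcal E(h):=\iint(J_h-1)\log J_h\,d\lambda\ \ge0.
$$
We have $\mathcal E(h)=\mathcal E(h^{-1})$. By dominated convergence, $\mathcal E$ is continuous along sequences which converge in $C^1$ and are bounded in $C^{1,1}$. So in the proofs of Lemmas 6.1, 6.2 and 6.3 we may assume that the maps are smooth. If they fix $0$ and $\infty$, we may also assume that they are linear near these points. For smooth $h$ we have
$$
\mathcal E(h)=-\iint\log J_h\,d\lambda-\iint\log J_{h^{-1}}\,d\lambda.\tag{6.1}
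$$

**Lemma 6.1.**

1. *If $\psi^{\pm1}$ are bounded in $C^3$ and $h^{\pm1}$ are uniformly Hölder, then $\mathcal E(\psi\circ h)$ and $\mathcal E(h\circ\psi)$ differ from $\mathcal E(h)$ by a bounded amount.*
2. *If $h_1,h_2$ are supported in two fixed disjoint closed intervals, then $\mathcal E(h_1\circ h_2)-\mathcal E(h_1)-\mathcal E(h_2)$ is bounded.*

*Proof.* Let $a_h(x,y):=\log\big(|h(x)-h(y)|/|x-y|\big)$, with chordal distances. Then $\partial_x\partial_ya_h\,dx\,dy=(J_h-1)\lambda$ and $\log J_h=a_h(x,x)+a_h(y,y)-2a_h(x,y)$. Hence $\mathcal E(h)=-2\iint a_h\,\partial_x\partial_ya_h$. This quadratic form is symmetric and independent of the coordinate, and $a_{\psi\circ h}=a_h+a_\psi\circ(h\times h)$. Therefore
$$
\mathcal E(\psi\circ h)=\mathcal E(h)+\mathcal E(\psi)+4\iint a_{h^{-1}}\,(J_\psi-1)\,d\lambda.
$$
In case (1), the measure $(J_\psi-1)\lambda$ has bounded density and $a_{h^{-1}}$ has bounded $L^1$ norm. The claim for $h\circ\psi$ follows by inversion. In case (2), the integrand vanishes unless $x$ and $y$ lie one in each interval. There $a_{h_2^{-1}}$ is bounded and $(J_{h_1}-1)\lambda$ has bounded mass. $\square$

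### 6.2. The effect of a root

Assume that $h$ fixes $0$ and $\infty$, and write $h(\pm e^s)=\pm e^{H^\pm(s)}$. Let $H$ be one of the maps $H^\pm$. Parametrize its graph $\sigma=H(s)$ by
$$
s=t-z(t),\qquad\sigma=t+z(t),
$$
so that $|z'|<1$. We call $z$ the *profile* of $H$, and put
$$
O(H):=\iint_{|t-t'|\le1}|z(t)-z(t')|^2\,dt\,dt'.
$$
Let $\mathcal E_o(H)$ be half the energy of the odd map with $H^+=H^-=H$. In logarithmic coordinates, $\lambda$ has density $l_+(s-s')$ for points on the same side of $0$ and $l_-(s-s')$ for points on opposite sides, where
$$
l_+(r):=\frac1{4\sinh^2(r/2)},\qquad l_-(r):=\frac1{4\cosh^2(r/2)}.
$$
Put $b_+(r):=\log|\sinh(r/2)|$ and $b_-(r):=\log\cosh(r/2)$, so that $b_\pm''=\mp l_\pm$. We write $\Delta s=s-s'$, and similarly for $\sigma$ and $z$. The constants in this subsection are absolute.

**Lemma 6.2.** *We have $0\le\mathcal E(h)-\mathcal E_o(H^+)-\mathcal E_o(H^-)\le C\|z^+-z^-\|^2_{L^2}$.*

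*Proof.* Use (6.1). Pairs on the same side cancel, and so do the terms $\log(H^\pm)'$. What remains of the first integral in (6.1) is
$$
2\iint\big[b_-(H^+s-H^-s')+b_-(H^-s-H^+s')-b_-(H^+s-H^+s')-b_-(H^-s-H^-s')\big]\,l_-(\Delta s)\,ds\,ds'.
$$
Let $\chi(s,\sigma)$ be the signed indicator of the region between the two graphs. The last expression equals
$$
2\int_{\mathbb R^4}l_-(\Delta s)\,l_-(\Delta\sigma)\,\chi(s,\sigma)\,\chi(s',\sigma').
$$
The second integral in (6.1) gives the same amount. This is non-negative because $l_-$ has positive Fourier transform. The upper bound follows from $l_-(\Delta s)\,l_-(\Delta\sigma)\le e^{-2|t-t'|}$. $\square$

Put $H_a(s):=aH(s/a)$. Conjugating by the root $x^{1/\ell}$ replaces $H$ by $H_{1/\ell}$.

**Lemma 6.3.** *For $\ell\ge2$ we have $\mathcal E_o(H_{1/\ell})\le\mathcal E_o(H)-c\,O(H)$.*

*Proof.* Let $Y_\pm(s,s'):=b_\pm(a\Delta\sigma)-b_\pm(a\Delta s)$. As in Lemma 6.1,
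$$
\mathcal E_o(H_a)=-2\iint\big(Y_+\,\partial_s\partial_{s'}Y_+-Y_-\,\partial_s\partial_{s'}Y_-\big)\,ds\,ds'.
$$
Differentiate in $a$ and integrate by parts. The boundary terms of $Y_+$ and $Y_-$ cancel, because these functions have the same asymptotics. We obtain
$$
a\frac d{da}\mathcal E_o(H_a)=4\Theta(H_a)+4\Theta(H_a^{-1}),\qquad\Theta(H):=\iint\big[F_{\Delta s}(\Delta\sigma)-F_{\Delta s}(\Delta s)\big]\,ds\,ds',
$$
where
$$
F_r(x):=l_+(r)\,\frac x2\coth\frac x2+l_-(r)\,\frac x2\tanh\frac x2=\frac1{\sinh^2r}\cdot\frac x2\coth\frac x2+l_-(r)\,x\coth x.
$$
The function $x\coth x$ has positive second derivative, so $F_r$ is strictly convex.

Subtract from the integrand of $\Theta$ its linear part $F'_{\Delta s}(\Delta s)(\Delta\sigma-\Delta s)$. The integral of this part is a fixed multiple of $z(+\infty)-z(-\infty)$, so it cancels between $H_a$ and $H_a^{-1}$. What remains is non-negative. So $\mathcal E_o(H_a)$ is non-decreasing in $a$, and integrating over $a\in[\frac12,1]$ gives
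$$
\mathcal E_o(H)-\mathcal E_o(H_{1/2})\gtrsim\iint_{|t-t'|\le2}(\Delta z)^2\,(ds\,ds'+d\sigma\,d\sigma').
$$
Now $ds\,ds'+d\sigma\,d\sigma'=2\,dt\,dt'+2\,dz\,dz'$. For every interval $I$, the integral of $(\Delta z)^2dz\,dz'$ over $I\times I$ is non-negative, by the change of variable $z=z(t)$. Averaging over the intervals $I$ of length $2$ proves the lemma. $\square$

It remains to choose an extension of $H_{1/\ell}$ to the other side of $0$. Let $\kappa$ be the probability density proportional to $\cosh^{-4}t$, so that $|\kappa'|\le4\kappa$. Put
$$
z_1:=z*\mathbf 1_{[-1/2,1/2]},\qquad z_2(t):=z_1(\ell t)/\ell,\qquad z_*:=\kappa*z_2.
$$
Let $H_*$ be the map with profile $z_*$. Let $h_H$ be the diffeomorphism with logarithmic coordinates $H_{1/\ell}$ on the positive side and $H_*$ on the negative side. It is again of class $C^{1,1}$.

**Lemma 6.4.** *Let $\Lambda,\Lambda_1\ge1$. Assume that $1-|z_*'|\ge e^{-\Lambda_1}$ everywhere, and that $1-|z_*'|\ge e^{-\Lambda}$ outside two intervals of length at most $\Lambda_1$. Then*
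$$
\mathcal E(h_H)\le\mathcal E_o(H)-\big(c-C\Lambda^3/\ell\big)\,O(H)+C(\Lambda_1).
$$

*Proof.* We have $\|z-z_1\|^2_{L^2}+\|z_1'\|^2_{L^2}\lesssim O(H)$. So $m:=\kappa*|z_2'|$ satisfies $\|m\|^2_{L^2}\lesssim O(H)/\ell$. The squared $L^2$ distance between the profiles of $H_{1/\ell}$ and $H_*$ obeys the same bound. By Lemmas 6.2 and 6.3, it is enough to prove
$$
\mathcal E_o(H_*)\le C\Lambda^3\|m\|^2_{L^2}+C(\Lambda_1).
$$

Let $(s(t),\sigma(t))$ now parametrize the graph of $H_*$. The functions $\dot s$, $\dot\sigma$ and $m$ are convolutions of $\kappa$ with non-negative functions, so their logarithms are Lipschitz. Moreover $|z_*'|+|z_*''|\lesssim m$. Considering separately $m\le\frac12$ and $m>\frac12$, we see that $\log(\dot\sigma/\dot s)$ has derivative $O(m)$. Outside the two exceptional intervals it has size $O(\Lambda m)$.

For each sign, let $\lambda_1=\dot s(t)\dot s(t')\,l_\pm(\Delta s)$ and $\lambda_2=\dot\sigma(t)\dot\sigma(t')\,l_\pm(\Delta\sigma)$. The integrand of the energy is at most $\min(x^2,x)(\lambda_1+\lambda_2)$, where $x:=|\log(\lambda_2/\lambda_1)|$. Pairs $t<t'$ such that $[t,t']$ meets an exceptional interval contribute at most $C(\Lambda_1)$, by exponential decay. We consider the other pairs.

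Let $t'-t\le1$. For the sign $+$ we have $x\lesssim m(t)(t'-t)$ and $\lambda_1+\lambda_2\lesssim(t'-t)^{-2}$. For the sign $-$ we have $x\lesssim\Lambda m(t)$ and $\lambda_1+\lambda_2\lesssim1$. These pairs contribute $\lesssim\Lambda^2\|m\|^2_{L^2}$.

Let $t'-t\ge1$. Then $x\lesssim\Lambda D$, where $D:=\int_t^{t'}m$. Split $D$ according to whether $m\ge\frac12$ or $m<\frac12$. On the first part $m\le2m^2$. The second part has length at most $2|\Delta s|$, and we use the Cauchy–Schwarz inequality there. This gives
$$
\min(D^2,D)\lesssim(1+|\Delta s|)\int_t^{t'}m(\tau)^2\,d\tau.
$$
For fixed $\tau$, the integral of $(1+|\Delta s|)\lambda_1$ over these pairs with $t<\tau<t'$ is at most $\int_{e^{-\Lambda}}^\infty r(1+r)\,l_\pm(r)\,dr\lesssim\Lambda$. The same argument applies to $\lambda_2$, with $\sigma$ in place of $s$. The lemma is proved. $\square$

### 6.3. Iteration

Let $g,g'$ and $h:K\to K'$ be as in Theorem 4.1. From now on constants may depend on $g$, $g'$ and $\ell$, unless stated otherwise, but not on $M$ or $n$. Fix a large $M$ and define marked points as in § 5.3.

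**The initial map.** Fix a large $q$ and take $q^m\asymp M$ such that each cylinder of depth $q^m$ contains at most one marked point. In both systems, enlarge the intervals $W_i$ and the cylinders of depths $q,\dots,q^m$ by a fixed factor close to $1$. The ends of the enlarged intervals and the marked points cut the lines into $O(M)$ cells. These cells are in the same order for the two systems, and adjacent bounded cells have comparable lengths.

Let $h_0$ be a smooth diffeomorphism which maps cells to corresponding cells. We choose it bounded in $C^3$ on each cell after rescaling, together with its inverse, and equal to the identity outside a fixed compact set. By the a priori bounds, $h_0^{\pm1}$ are uniformly Hölder.

Let $r(x)$ be the length of the cell of $x$, with $r(x):=1$ on unbounded cells. If $x,y$ lie in equal or adjacent cells, then $|\log J_{h_0}|\lesssim|x-y|^2/r(x)^2$. Otherwise $|x-y|$ is comparable to the smallest enlarged interval which contains both points, if there is one. The a priori bounds for the two systems then give
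$$
|\log J_{h_0}(x,y)|\lesssim1+\log^+\frac{|x-y|}{r(x)}+\log^+\frac{|x-y|}{r(y)}.
$$
So each cell contributes a bounded amount to the first integral in (6.1). The same holds for $h_0^{-1}$. Hence
$$
\mathcal E(h_0)\lesssim M,\tag{6.2}
$$
where the energy is summed over the $N$ lines.

**The pull-back.** Assume that $h_n$ fixes the cut points and is the identity outside the fixed compact set. Let $H_e$ be its $2N$ logarithmic coordinates, and consider the maps $h_{H_e}$. Modify each of them on $(-\infty,-1]$ so that it becomes the identity outside a fixed interval. Move these intervals by isometries to disjoint positions on auxiliary lines, in the order and with the orientation of the branch images. Let $\tilde h$ be the composition of the resulting maps.

Fix smooth diffeomorphisms $\Psi,\Psi'$ from the auxiliary lines to the lines of the two systems. We require that they extend the maps $\psi_e$ and $\psi'_e$ respectively, that they agree outside the convex hull of the supports, and that they map this hull into the fixed compact set. Define
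$$
h_{n+1}:=\Psi'\circ\tilde h\circ\Psi^{-1}.
$$
Then $h_{n+1}\circ g=g'\circ h_n$ on $X$. As in § 5.3, for $n\le M$ the map $h_n$ fixes the cut points and agrees with $h$ at the ends of the cylinders of depth $M+n$.

**Lemma 6.5.** *For $n\le M$, the maps $H_e$ satisfy the assumptions of Lemma 6.4 with $\Lambda=C(B,N)\log\ell$ and with $\Lambda_1$ independent of $M$ and $n$. The maps $h_n^{\pm1}$ are uniformly Hölder.*

*Proof.* The numbers $1\mp z'_*(t)$ are averages of $\dot s$ and $\dot\sigma$ along the graph of $H_e$, with weight $\gtrsim\ell^{-1}e^{-4|\tau/\ell-t|}$ at the parameter $\tau$. We distinguish three ranges of the graph.

In the upper range $h_n$ is the identity, so $z'=0$.

In the middle range, $h_n$ maps $W_e(A_1^k)$ onto $W'_e(A_1^k)$ for $n_0\le A_1^k\le M$. By Theorem 3.1 and (3.2), between consecutive values of $k$ both $s$ and $\sigma$ change by an amount in $[\ell^{-C},C\log\ell]$, where $C=C(B,N)$. So $1-|z'_*|\ge\ell^{-C}$ in this range, with another constant $C=C(B,N)$.

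Near the cut point we have $h_n=(g')^n\circ h_0\circ f^n$. By Lemma A.1(3), $\log h_n'$ has Lipschitz constant $\lesssim1/|W_i(M)|$ on a neighbourhood of $c_i$ comparable to $W_i(M)$. So $|z'|\le\frac12$ in a lower range, which begins a bounded distance below the middle one.

The two transitions between these ranges have bounded length. This proves the first claim.

In particular the maps $H_*$ are uniformly bi-Lipschitz. So $h_n^{\pm1}$ are uniformly Hölder on gaps of generation $0$ and $1$, where they consist of boundedly many transports of these extensions or of $h_0$.

On a gap of generation $j\le n$, or on a cylinder of depth $j=n$, we have $h_n=G'\circ\bar h\circ G^{-1}$. Here $\bar h^{\pm1}$ are uniformly Hölder, and $G,G'$ are compositions of at most $j$ branches of $g$ and $g'$. At most two of the roots in $G$ are singular at an end of the interval. The remaining blocks extend a distance $\gtrsim j^{-C}$ beyond the ends, by Lemma 2.2(2) and (3.1). So they are bi-Lipschitz with constant $\lesssim j^C$, by Lemma A.1(3). The same holds for $G'$. Thus $h_n^{\pm1}$ are Hölder on such a piece, with a fixed exponent and constant $\lesssim j^C$.

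Now take an interval of small length $r$. Either it contains a cylinder of depth at most $\min(n,r^{-C})$, or a third of it lies in one piece with $j\le r^{-C}$. In both cases its image has length $\gtrsim r^{C'}$. The same holds for $h_n^{-1}$, and the second claim follows. $\square$

### 6.4. End of the proof of Theorem 4.1

Choose $\ell=\ell^\sharp$ so large that $C\Lambda^3/\ell\le c/2$ in Lemma 6.4. By Lemma 6.5, this choice depends only on $B$ and $N$.

The profile $z_*$ and its derivatives are $O(e^{-4t})$ as $t\to+\infty$. So the modification of $h_{H_e}$ on $(-\infty,-1]$ is a composition with a diffeomorphism which is bounded in $C^3$. Lemmas 6.1, 6.4 and 6.2 now give
$$
\mathcal E(h_{n+1})\le\sum_e\mathcal E(h_{H_e})+C\le\mathcal E(h_n)-\frac c2\sum_eO(H_e)+C.
$$
The energy is non-negative and satisfies (6.2). Hence for some $n<M$ we have $\sum_eO(H_e)\le C$, with $C$ independent of $M$.

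Let $M\to\infty$. Along a subsequence, each of the corresponding profiles converges locally uniformly to a $1$-Lipschitz function $z$ with
$$
\iint_{|t-t'|\le1}|z(t)-z(t')|^2\,dt\,dt'<\infty.
$$
So the oscillation of $z$ on $[t,t+1]$ tends to zero as $t\to-\infty$. The curve $t\mapsto(t-z(t),t+z(t))$ passes through $(\log|x|,\log|h(x)|)$ for every endpoint $x\in W_e$, and therefore for every nonzero $x\in K\cap W_e$. At such a point $\log(h(x)/x)=2z(t)$. Theorem 4.1 follows, and the proof of Theorem 1.2 is complete. $\square$

## Appendix A. Distortion estimates

For $J=(a,b)$ put $\rho_J(x):=(x-a)^{-1}+(b-x)^{-1}$, and for $I\subset J$ put $P(I,J):=\int_I\rho_J$. Let $G$ be a composition of roots and of maps $\psi_e$ which is a diffeomorphism on $J$. For $I\subset J$, let $\Sigma(I)$ be the sum of the lengths of those images of $I$ to which a map $\psi_e$ is applied. The next lemma is a form of the real Koebe principle [MS, Chapter IV].

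**Lemma A.1.** *There is $C_g$, depending only on the maps $\psi_e$, such that the following holds.*

1. $P(G(I),G(J))\le P(I,J)+C_g\Sigma(I)$.
2. *On $I$ we have $|G'|\ge e^{-P(I,J)-C_g\Sigma(I)}\,|G(I)|/|I|$.*
3. *On $J$, both $(\rho_{G(J)}\circ G)\,|G'|$ and $\frac12|G''/G'|$ are at most $e^{C_g\Sigma(J)}\rho_J$.*

*Proof.* For a single factor $F$ we have
$$
\rho_{F(J)}(F(x))\,|F'(x)|-\rho_J(x)=-\int_a^b\partial_x\partial_y\log\frac{|F(x)-F(y)|}{|x-y|}\,dy.\tag{A.1}
$$
This is $O(|J|)$ for $F=\psi_e$. It is non-positive for a root, by the Schwarz lemma. Point (1) and the first bound in (3) follow.

Let $x<y$ in $I$. Apply (1) to the pair $[x+\epsilon,y]\subset(x,b)$ and let $\epsilon\to0$. We get
$$
|G'(x)|\ge e^{-P(I,J)-C_g\Sigma(I)}\,\frac{|G(y)-G(x)|}{y-x}.
$$
The same holds for $y<x$. Taking for $y$ a suitable end of $I$ proves (2).

Let $G_j$ be the partial compositions, and consider
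$$
\frac{G_j''(x)}{2G_j'(x)}+\frac{|G_j'(x)|}{|G_j(b)-G_j(x)|}.
$$
This quantity starts at $1/(b-x)$. Apply (A.1) on the image of $(x,b)$, at a point which tends to the image of $x$. We see that the quantity does not increase at a root. At a smooth factor it increases by at most $C_g|G_j(J)|\,|G_j'(x)|$, and $|G_j'(x)|\le e^{C_g\Sigma(J)}|G_j(J)|\,\rho_J(x)$. This bounds $G''/G'$ from above. The lower bound follows in the same way, using $a$ in place of $b$. $\square$
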